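\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:confl}}
\newtheorem*{thmC}{Theorem \ref{thm:coh}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remq}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\s}{\mathbf s}
\newcommand{\tg}{\mathbf t}
\newcommand{\End}{\mathrm{End}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\core}[1]{\langle #1\rangle}
\newcommand{\by}[1]{\overset{#1}{\Longrightarrow}}

\title{A universality theorem for convergent $3$-polygraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
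We prove that a monoid is the endomorphism monoid of an object in a monoidal category presented by a finite convergent $3$-polygraph if and only if it is computable. In particular, every finitely generated monoid with a decidable word problem arises in this way, including those which, by Squier's Theorem, have no finite convergent presentation by strings. The proof uses pairs of overlapping rules that enclose part of a planar diagram. The same device shows that the confluence of a terminating $3$-polygraph is undecidable, and so is the existence of a finite coherence theorem for a convergent one.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{An overview of the universality problem}

A presentation of a monoid is \emph{convergent} if its relations are oriented so that every word rewrites to a unique normal form, in whatever order the rules are applied. A finite convergent presentation solves the word problem. Jantzen asked whether this method is universal, that is, whether every finitely presented monoid with a decidable word problem has such a presentation (see \cite{GM18} for the history). Squier showed that it is not: a finite convergent presentation forces homological and homotopical finiteness conditions \cite{S87,SOK94}. No characterisation of the monoids that have one is known \cite[Open Problem 23]{K26}.

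Squier's conditions are not inherited by submonoids. One may therefore still hope that every monoid with a decidable word problem sits inside a structure with a finite convergent presentation. The results of this kind that we know of change either the notion of rewriting or the role of the product. Bauer's embedding theorem uses rules that are applied in successive levels \cite{B85}, and that of Dei\ss{} uses conditional rules \cite{D93}. Bergstra and Tucker specify every finitely generated computable algebra by a finite convergent term rewriting system \cite{BT95}, but there the product is a function symbol, and it need only be associative on closed terms. Here we keep ordinary, unconditional rewriting, and the product is the composition of the ambient category.

\subsection*{Polygraphs and universality}

Polygraphs \cite{Bu93}, or computads \cite{St76}, are rewriting systems of arbitrary dimension. A $2$-polygraph rewrites strings. A $3$-polygraph $\Sigma$ with one $0$-cell rewrites planar string diagrams, and presents a strict monoidal category $\bar\Sigma$. This is the dimension in which Squier's theory is used to prove coherence theorems, by Guiraud and Malbos for monoidal categories \cite{GM09,GM12} and by Lucas for bicategories, pseudofunctors and pseudonatural transformations \cite{L17}. In the last case the natural $3$-polygraph is not confluent, and much of \cite{L17} is devoted to overcoming this. It is thus natural to ask how restrictive finite convergence is in dimension $3$.

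A monoid is \emph{computable} if it is finite, or isomorphic to $\N$ equipped with a computable product. For a finitely generated monoid, this is equivalent to the decidability of the word problem. Our main result is that finite convergence imposes no other condition on endomorphism monoids.

\begin{thmA}[Universality]
Let $M$ be a monoid. The following are equivalent:
\begin{enumerate}
\item $M$ is computable;
\item there exist a finite convergent $3$-polygraph $\Sigma$ and an object $X$ of $\bar\Sigma$ such that $M\cong\End_{\bar\Sigma}(X)$.
\end{enumerate}
\end{thmA}

The conclusion is an isomorphism, and $M$ need not be finitely presented, or even finitely generated. The theorem applies to Squier's counterexamples, to Thompson's groups, to Grigorchuk's torsion group and to $(\mathbb Q,+)$. The closest earlier result in this dimension is the example of Guiraud and Malbos of a finite convergent $3$-polygraph without finite derivation type \cite{GM09}, which shows that one of Squier's conditions does not survive.

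Two stronger statements are not proved here. We do not know whether every finitely generated monoid with a decidable word problem embeds in a monoid with a finite convergent presentation by strings. We also leave open the corresponding embedding problem for whole monoidal categories.

\subsection*{Critical branchings and coherence}

A finite string or term rewriting system has finitely many critical branchings. Its confluence is therefore decidable when it terminates \cite{KB70}, and in the case of strings the critical branchings yield a finite set of coherence conditions. In dimension $3$, two overlapping rules may surround an arbitrary diagram. This phenomenon was observed by Lafont \cite{La03} and studied in \cite{GM09}. Mimram described the resulting families by finitely many generalised critical pairs \cite{M14}, and confluence is decidable for several classes of terminating systems in symmetric monoidal categories \cite{BGKSZ22}. We show that the planar case admits no decision procedure.

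\begin{thmB}
There is no algorithm deciding whether a finite $3$-polygraph is confluent, even if it has only two rules and both decrease the number of generators in a diagram.
\end{thmB}

\begin{thmC}
There is a computable family of finite convergent $3$-polygraphs with two rules, each of which either is coherent or has no finite coherent extension, and for which no algorithm decides between these two cases.
\end{thmC}

Analogues of Theorem \ref{thm:confl} are due to Narendran and Otto for rewriting modulo commutation \cite{NO88}, where the critical situations are also unbounded, and to Plump for graph rewriting \cite{P05}.

\subsection*{Sketch of the proof of Theorem \ref{thm:main}}

We represent the element $n$ of $M$ by a diagram $[n]$, called a \emph{block}, containing a wire with $n$ beads. A rule starts a machine between two consecutive blocks $[m]$ and $[n]$, and the machine replaces them by $[m\cdot n]$. In a composite of three blocks, two instances of this rule compete for the middle one. The two results can be joined by associativity, provided that the machines are able to finish.

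This proviso is the difficulty. Confluence must hold for all diagrams, including those that contain only a fragment of the first or third block. On such a fragment a machine waits forever for the end of its input. A rule cannot check beforehand that a block is complete, since blocks have unbounded size.

However, completeness is only needed when two rules overlap. We shape the blocks so that any two competing left-hand sides together enclose all the beads involved. Planarity then forces the wires carrying these beads to be closed at both ends. The infinite families of critical branchings, usually an obstacle, are what makes the system confluent.

\subsection*{Organisation}

Section \ref{sec:prelim} recalls what we need about polygraphs and counter machines. In Section \ref{sec:constr} we associate a $3$-polygraph to a computable monoid and describe its diagrams. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:undec}, which depends only on Section \ref{sec:prelim}, proves Theorems \ref{thm:confl} and \ref{thm:coh}.

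\section{Rewriting and computability}\label{sec:prelim}

Section \ref{ss:poly} fixes the vocabulary of polygraphs, for which \cite{ABGMMM} is a general reference. In Section \ref{ss:diag} we describe rewriting steps by sets of nodes. Section \ref{ss:mach} provides machines that halt from every configuration.

\subsection{Polygraphs}\label{ss:poly}

All our polygraphs have a single $0$-cell.

\begin{defn}
A \emph{$3$-polygraph} $\Sigma$ consists of:
\begin{itemize}
\item an alphabet $\Sigma_1$;
\item a set $\Sigma_2$ of \emph{generators} $G:\s(G)\Rightarrow\tg(G)$ between words on $\Sigma_1$. They generate a free strict monoidal category, whose morphisms are called \emph{$2$-cells};
\item a set $\Sigma_3$ of \emph{rules} $A:\s(A)\Rrightarrow\tg(A)$ between parallel $2$-cells.
\end{itemize}
It is \emph{finite} if the three sets are finite. The quotient of the free monoidal category by the rules is denoted by $\bar\Sigma$.
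\end{defn}

We write the monoidal product by juxtaposition, and $f\star g$ for $f$ followed by $g$. A \emph{layer} is a $2$-cell $uGv$, where $u,v$ are words and $G\in\Sigma_2$. Every $2$-cell has a \emph{decomposition} as a composite of layers. Two decompositions define the same $2$-cell if and only if they are related by a sequence of \emph{exchanges}
\[
(u\,G\,v\,\s(H)\,w)\star(u\,\tg(G)\,v\,H\,w)=(u\,\s(G)\,v\,H\,w)\star(u\,G\,v\,\tg(H)\,w).
\]

\begin{defn}
A \emph{rewriting step} is a $3$-cell $g\star uAv\star h$ with $A\in\Sigma_3$. It goes from $g\star u\,\s(A)\,v\star h$ to $g\star u\,\tg(A)\,v\star h$. We write $f\to^*f'$ if a finite sequence of steps leads from $f$ to $f'$.

The polygraph \emph{terminates} if there is no infinite sequence of steps. It is \emph{confluent} if any two reducts of a $2$-cell have a common reduct, and \emph{convergent} if it has both properties. Two steps form a \emph{Peiffer branching} if they are of the form $E\star\s(E')$ and $\s(E)\star E'$, for some steps $E$ and $E'$.
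\end{defn}

By Newman's Lemma, a terminating polygraph is confluent as soon as the targets of any two steps with the same source have a common reduct. This always holds for a Peiffer branching. If $\Sigma$ is convergent, every morphism of $\bar\Sigma$ is represented by exactly one irreducible $2$-cell, its \emph{normal form}.

\begin{defn}
The $3$-cells of the free $(3,2)$-category on $\Sigma$ are the zigzags of rewriting steps, modulo the cancellation of inverse steps and the commutation of the squares spanned by Peiffer branchings. A \emph{coherent extension} of $\Sigma$ is a set of $4$-cells, that is of pairs of parallel $3$-cells, such that the congruence it generates identifies all parallel $3$-cells. We say that $\Sigma$ is \emph{coherent} if the empty set is a coherent extension.
\end{defn}

We use the following special case of \cite[Proposition 4.3.4]{GM09}, in which there is no critical branching.

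\begin{thm}\label{thm:squier}
Let $\Sigma$ be a terminating $3$-polygraph in which any two distinct steps with the same source form a Peiffer branching. Then $\Sigma$ is convergent and coherent.
\end{thm}

\subsection{Positive polygraphs and their diagrams}\label{ss:diag}

A polygraph is \emph{positive} if the source and the target of every generator are non-empty. Assume that this holds.

A decomposition has a string diagram \cite{JS91}. Its \emph{nodes} are the layers. Its \emph{wires} are the occurrences of letters, each followed from the node that produces it, or from the source, to the node that consumes it, or to the target. Directed paths of wires define a partial order on the nodes.

By positivity, two consecutive layers can be exchanged exactly when they share no wire, and then in only one way. Moreover each node is located by its input wires. Hence the nodes and wires of a $2$-cell $F$ are well defined, $F$ is determined by its diagram, and \emph{the decompositions of $F$ correspond bijectively to the linear extensions of the order on its nodes}. Positivity also implies that adjacent wires remain adjacent for as long as both exist.

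A set of nodes is \emph{initial} if it is closed under predecessors. It is \emph{convex} if no directed path leaves it and comes back. A set is convex if and only if its nodes are consecutive in some decomposition.

\begin{defn}
A $2$-cell is \emph{connected} if its nodes form a non-empty connected graph and no wire runs directly from its source to its target. The \emph{redex} of a step $g\star uAv\star h$ is the set of nodes of its source that come from $\s(A)$.
\end{defn}

\begin{lem}\label{lem:redex}
Let $A$ be a rule with connected source $l$, and let $E$ be a step with rule $A$, source $F$ and redex $P$. In every decomposition of $F$ in which the nodes of $P$ are consecutive, they compose to a $2$-cell $u'lv'$, and the step that applies $A$ at this place is $E$.
\end{lem}
\begin{proof}
Call an initial set $I$ \emph{admissible} if it is disjoint from $P$ and $I\cup P$ is initial. These are the sets of nodes that come before $P$ in the decompositions considered. The intersection of two admissible sets is admissible, and so is any initial set lying between two admissible sets. Thus we can pass from one admissible set to any other by adding or removing one node at a time.

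Write $E=g\star uAv\star h$, and suppose that the node $\nu$ is removed from $g$. It can be taken as the last layer of $g$, and it shares no wire with $P$. Every wire of $\s(l)$ is consumed by a node of $P$, so the outputs of $\nu$ lie inside $u$ or inside $v$. The exchange law then moves $\nu$ across $A$ without changing $E$. The case where a node of $h$ is added is symmetric.
\end{proof}

Thus, for rules with connected sources, a step is determined by its source, its rule and its redex. Two steps form a Peiffer branching if their redexes are disjoint and there is a decomposition in which each of them is consecutive.

\subsection{Counter machines}\label{ss:mach}

\begin{defn}
A \emph{counter machine} has registers numbered $0,\dots,k$, and a finite set of states containing $\start$ and $\halt$. Each state other than $\halt$ carries one instruction, of one of the following forms:
\begin{itemize}
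\item $\mathsf{inc}(j,\tau)$: increment register $j$ and go to state $\tau$;
\item $\mathsf{test}(j,\tau,\tau')$: if register $j$ is positive, decrement it and go to $\tau$; otherwise go to $\tau'$.
\end{itemize}
A \emph{configuration} is a tuple $(\sigma;n_0,\dots,n_k)$ of a state and $k+1$ natural numbers. The machine is \emph{mortal} if it reaches $\halt$ from every configuration.
\end{defn}

The following is a version for counter machines of a result of Davis \cite{Da56}.

\begin{lem}\label{lem:mortal}
Let $\varphi:\N^2\to\N$ be a total computable function. There exists a mortal machine, with $k\geq3$, which goes from $(\start;n,0,\dots,0,m,0)$ to a halting configuration with $\varphi(m,n)$ in register $k$.
\end{lem}
\begin{proof}
Fix an algorithm for $\varphi$. Let $\theta(m,n,t)$ be $\varphi(m,n)+1$ if this algorithm stops on $(m,n)$ within $t$ steps, and $0$ otherwise. This function is primitive recursive, so it is computed by a program $\Pi$ whose loops are all bounded \cite{MR67}. We let $\Pi$ begin by clearing its auxiliary registers and its output register, and we arrange that it leaves $m$, $n$ and $t$ unchanged.

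Give each loop of $\Pi$ a counter of its own, and write assignments as transfer loops. Then $\Pi$ becomes a counter machine in which each pass through a loop decrements a register that the body of this loop never increments. By induction on the nesting of loops, $\Pi$ reaches its exit from every configuration.

The required machine runs $\Pi$. If the output is positive, it decrements the output and halts. Otherwise it increments $t$ and returns to $\start$. From any configuration it either halts or reaches $\start$. From then on $m$ and $n$ are the same at each round while $t$ increases, so it halts with output $\varphi(m,n)$.
\end{proof}

\section{The polygraph of a computable monoid}\label{sec:constr}

We fix an infinite computable monoid $M=(\N,\cdot)$, numbered so that its unit is $0$. We also fix a machine given by Lemma \ref{lem:mortal} for $\varphi(m,n)=m\cdot n$. Sections \ref{ss:blocks} and \ref{ss:rules} define a finite positive $3$-polygraph $\Sigma$. Section \ref{ss:struct} describes its diagrams.

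\subsection{Blocks}\label{ss:blocks}

\paragraph*{Dimension $1$:} The alphabet is $\Sigma_1=\{\lambda,\rho,x,y,a,b,a',b',d,p,q,r\}$. We use the words
\[
X=\lambda\,y\,q\,x\,\rho,\qquad X^+=\lambda\,y\,q\,x\,p\,x\,\rho,\qquad X^-=\lambda\,y\,r\,y\,q\,x\,\rho,
\]
\[
U=\lambda\,y\,q\,x\,p\,adb\,\rho,\qquad V=\lambda\,a'db'\,r\,y\,q\,x\,\rho,\qquad W=\lambda\,(a'db'\,r)^{k-1}\,a'db'\,q\,x\,\rho.
\]

\paragraph*{Dimension $2$:} There are seven \emph{ordinary} generators,
\[
O:\rho\Rightarrow px\rho,\qquad T:x\Rightarrow adb,\qquad S:d\Rightarrow d,\qquad B:a'db'\Rightarrow y,\qquad C:\lambda yr\Rightarrow\lambda,
\]
\[
L:qa\Rightarrow ra',\qquad R:bp\Rightarrow b'q,
\]
and a \emph{machine} generator $Q_\sigma:U\Rightarrow W$ for each state $\sigma$. We denote a layer by its generator when its position is clear.

\begin{defn}
For $n\in\N$, the \emph{block} $[n]:X\Rightarrow X$ is the composite
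\begin{align*}
X&\by{O}X^+\by{T}\lambda\,y\,q\,adb\,p\,x\,\rho\by{S^n}\lambda\,y\,q\,adb\,p\,x\,\rho\\
&\by{L}\lambda\,y\,r\,a'db\,p\,x\,\rho\by{R}\lambda\,y\,r\,a'db'\,q\,x\,\rho\by{B}X^-\by{C}X.
\end{align*}
Its \emph{core} is $\core n=T\star S^n\star L\star R\star B:X^+\Rightarrow X^-$, so that $[n]=O\star\core n\star C$.
\end{defn}

\begin{defn}
The $2$-cell $\mu:U\Rightarrow V$ is the composite
\begin{align*}
U&\by{T}\lambda\,y\,q\,adb\,p\,adb\,\rho\by{L\star R}\lambda\,y\,r\,a'db'\,q\,adb\,\rho\by{C}\lambda\,a'db'\,q\,adb\,\rho\\
&\by{O}\lambda\,a'db'\,q\,adb\,p\,x\,\rho\by{L\star R}\lambda\,a'db'\,r\,a'db'\,q\,x\,\rho\by{B}V.
\end{align*}
\end{defn}

The picture shows three consecutive blocks. Wires go downwards, those attached to the source or the target are omitted, and $S^*$ stands for a chain of nodes $S$. The thick tree is the copy of $\mu$ between the first two blocks.

\begin{center}
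\begin{tikzpicture}[scale=.85,nd/.style={circle,draw,inner sep=1pt,minimum size=6mm,font=\scriptsize}]
\foreach \i/\px/\py in {1/0/0,2/3.4/-1.5,3/6.8/-3}{
 \node[nd] (T\i) at (\px,\py) {$T_{\i}$};
 \node[nd] (L\i) at (\px-1,\py-1.1) {$L_{\i}$};
 \node[nd] (S\i) at (\px,\py-1.1) {$S^*$};
 \node[nd] (R\i) at (\px+1,\py-1.1) {$R_{\i}$};
 \node[nd] (B\i) at (\px,\py-2.2) {$B_{\i}$};
 \node[nd] (O\i) at (\px+2.1,\py+.2) {$O_{\i}$};
 \node[nd] (C\i) at (\px-2.1,\py-2.4) {$C_{\i}$};
 \draw (T\i)--(L\i)--(B\i) (T\i)--(S\i)--(B\i) (T\i)--(R\i)--(B\i) (O\i)--(R\i) (L\i)--(C\i);}
\foreach \i/\j in {1/2,2/3}{
 \draw (O\i)--(O\j) (O\i)--(T\j) (R\i)--(L\j) (B\i)--(C\j) (C\i)--(C\j);}
\draw[line width=2pt] (C1)--(L1)--(T1)--(R1)--(L2)--(B2)--(R2)--(O2);
\end{tikzpicture}
\end{center}

This copy contains $T_1$ and $B_2$, but neither $B_1$ nor $T_2$. The next copy shares $L_2$ and $R_2$ with it, and their union encloses all three chains of nodes $S$.

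Let $T^{(0)}:X^+\Rightarrow U$ apply $T$ to the second $x$, and let $S^{(0)}:U\Rightarrow U$ apply $S$ to the only $d$. By exchanges,
\begin{equation}\label{eq:mu}
\core m\star C\star O\star\core n=T^{(0)}\star(S^{(0)})^n\star\mu\star S^m\star B.
\end{equation}

\subsection{The rules}\label{ss:rules}

The factor $adb$ of $U$ carries register $0$. For $1\leq j\leq k$, the $j$-th factor $a'db'$ of $W$ carries register $j$, and we write $S^{(j)}$ and $B^{(j)}$ for layers acting on it. For a state $\sigma$ and $j\geq1$, we set
\[
Q_\sigma^{0,+}=S^{(0)}\star Q_\sigma,\qquad Q_\sigma^{0,\circ}=T^{(0)}\star Q_\sigma,\qquad Q_\sigma^{j,+}=Q_\sigma\star S^{(j)},\qquad Q_\sigma^{j,\circ}=Q_\sigma\star B^{(j)}.
\]

\paragraph*{Dimension $3$:} There are two \emph{ordinary} rules,
\begin{align*}
\mu&\Rrightarrow Q_\start\star B^{(1)}\star\dots\star B^{(k-2)}\star B^{(k)}\star C^{k-2},\tag{merge}\\
[0]&\Rrightarrow1_X.\tag{unit}
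\end{align*}
The remaining rules are the \emph{machine} rules:
\begin{itemize}
\item if $\sigma$ carries $\mathsf{inc}(j,\tau)$, the \emph{instruction} rule $Q_\sigma\Rrightarrow Q_\tau^{j,+}$;
\item if $\sigma$ carries $\mathsf{test}(j,\tau,\tau')$, the \emph{instruction} rules $Q_\sigma^{j,+}\Rrightarrow Q_\tau$ and $Q_\sigma^{j,\circ}\Rrightarrow Q_{\tau'}^{j,\circ}$;
\item for $0\leq j<k$, the \emph{clearing} rule $Q_\halt^{j,+}\Rrightarrow Q_\halt$;
\item the \emph{return} rule $T^{(0)}\star Q_\halt\star B^{(1)}\star\dots\star B^{(k-1)}\star C^{k-2}\Rrightarrow T\star L\star R$, both sides of which go from $X^+$ to $\lambda\,y\,r\,a'db'\,q\,x\,\rho$.
\end{itemize}
The source of every rule is connected, so Lemma \ref{lem:redex} applies.

\begin{lem}\label{lem:product}
Let $F$ be the result of applying the merge rule to \eqref{eq:mu}. Then $F\to^*\core{m\cdot n}$.
\end{lem}
\begin{proof}
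Represent a configuration $(\sigma;n_0,\dots,n_k)$ by the $2$-cell
\[
T^{(0)}\star(S^{(0)})^{n_0}\star Q_\sigma\star(S^{(1)})^{n_1}\star\dots\star(S^{(k)})^{n_k}\star B^{(1)}\star\dots\star B^{(k)}\star C^{k-2}:X^+\Rightarrow X^-.
\]
Then $F$ represents $(\start;n,0,\dots,0,m,0)$, and each move of the machine is performed by an instruction rule. After the machine has halted, the clearing rules lead to $(\halt;0,\dots,0,m\cdot n)$. The return rule then gives $T\star L\star R\star S^{m\cdot n}\star B=\core{m\cdot n}$.
\end{proof}

\subsection{The shape of diagrams}\label{ss:struct}

\begin{lem}\label{lem:ribbon}
Let $h$ be a $2$-cell.
\begin{enumerate}
\item Consider a factor $a'db'$ of $\s(h)$. Either it reaches $\tg(h)$ after meeting only nodes $S$, or $h$ has a decomposition beginning with $S^n\star B$ on this factor, for some $n$.
\item Consider a factor $adb$ of $\tg(h)$. Either it comes from $\s(h)$ after meeting only nodes $S$, or $h$ has a decomposition ending with $T\star S^n$ on this factor, for some $n$.
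\item Consider a factor $\lambda yr$ of $\s(h)$. Either it reaches $\tg(h)$ untouched, or $h$ has a decomposition beginning with $C$ on this factor.
\end{enumerate}
In particular, no wire $d$ and no chain of nodes $S$ joins two machine nodes.
\end{lem}
\begin{proof}
For the first point, take the first layer that consumes one of the three wires. They are still adjacent at that moment. The only generators whose source contains $a'$, $d$ or $b'$ are $S$, $B$ and the $Q_\sigma$, and the last are excluded because $d$ is preceded by $a$ in $U$. All the inputs of this layer are thus among the three wires, so it can be moved to the front. If it is an $S$, we continue by induction.

The second point is dual, since $d$ is always preceded by $a'$ in $W$. For the third, only the sources of $C$ and the $Q_\sigma$ contain $\lambda$, $y$ or $r$. The $Q_\sigma$ are excluded because $U$ begins with $\lambda yq$ and contains no other $y$ and no $r$.
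\end{proof}

\begin{defn}
A \emph{cut} is a word that labels a path from $\mathsf{in}$ to $\mathsf{out}$ in the graph with edges
\[
\mathsf{in}\xrightarrow{\lambda}0\xrightarrow{y}1\xrightarrow{q}2\xrightarrow{x}3\xrightarrow{\rho}\mathsf{out},\qquad
1\xrightarrow{r}0,\qquad3\xrightarrow{p}2,
\]
\[
2\xrightarrow{a}4,\qquad0\xrightarrow{a'}4,\qquad4\xrightarrow{d}5,\qquad5\xrightarrow{b}3,\qquad5\xrightarrow{b'}1.
\]
\end{defn}

The source and the target of each generator are parallel paths in this graph. So if one of the words occurring in a decomposition is a cut, they all are. The words $X$, $X^\pm$, $U$, $V$ and $W$ are cuts, and both sides of each rule are $2$-cells between cuts.

Between its letters $\lambda$ and $\rho$, a cut is an alternating sequence of \emph{slots} and \emph{links}, beginning and ending with a slot. The slots are the words $x$, $adb$, $a'db$, $adb'$, $a'db'$ and $y$. The links are the letters $p$, $q$ and $r$.

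Let $F$ be a $2$-cell between cuts that has no machine node. Number the slots of its source by consecutive integers, and keep these numbers along a decomposition, each new slot receiving the next number. Every node then has an \emph{index}:
\begin{itemize}
\item $T_i$, $S_i$ and $B_i$ act on slot $i$;
\item $L_i$ acts on slot $i$ and the link to its left, and $R_i$ on slot $i$ and the link to its right;
\item $O_i$ creates slot $i+1$ and the link to its left;
\item $C_i$ removes slot $i-1$ and the link to its right.
\end{itemize}
A slot can only evolve from $x$ through $adb$ and $a'db'$ to $y$, and a link from $p$ through $q$ to $r$. So each of these nodes, except $S_i$, occurs at most once. The possible wires between nodes are:
\begin{equation}\label{eq:wires}
\begin{gathered}
O_i\xrightarrow{p}R_i,\qquad T_i\xrightarrow{a}L_i\xrightarrow{a'}B_i,\qquad T_i\xrightarrow{b}R_i\xrightarrow{b'}B_i,\qquad L_i\xrightarrow{r}C_i,\\
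T_i\xrightarrow{d}S_i\xrightarrow{d}\cdots\xrightarrow{d}S_i\xrightarrow{d}B_i\quad\text{(possibly with no $S_i$)},\\
O_i\xrightarrow{\rho}O_{i+1},\qquad O_i\xrightarrow{x}T_{i+1},\qquad R_i\xrightarrow{q}L_{i+1},\qquad B_i\xrightarrow{y}C_{i+1},\qquad C_i\xrightarrow{\lambda}C_{i+1}.
\end{gathered}
\end{equation}
Listing the nodes by increasing index, and those of equal index in the order $O,T,S,L,R,B,C$, therefore gives a linear extension. We call it the \emph{standard decomposition} of $F$.

We denote by $n_i$ the number of nodes $S_i$. The index $i$ is \emph{complete} if both $T_i$ and $B_i$ occur in $F$, in which case $L_i$ and $R_i$ occur as well. The first point of the next lemma is the enclosure property on which confluence rests.

\begin{lem}\label{lem:enclose}
Let $F$ be a $2$-cell between cuts that has no machine node.
\begin{enumerate}
\item If $T_i$ and $C_{i+1}$ occur, or if $O_{i-1}$ and $B_i$ occur, then $i$ is complete.
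\item Suppose that $i$ and $i+1$ are complete, and that $C_i$ and $O_{i+1}$ occur. Then the layers from $T_i$ to $B_{i+1}$ in the standard decomposition compose to $\core{n_i}\star C\star O\star\core{n_{i+1}}$.
\item If $F$ goes from $X$ to $X$, then $F=[n_1]\star\dots\star[n_N]$ for some $N\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Under either hypothesis of the first point, slot $i$ equals $x$ at some moment and $y$ at another. So both $T_i$ and $B_i$ occur.

For the second point, consider the cut just before $T_i$. The next node $C$ is $C_i$ and the next node $O$ is $O_{i+1}$, so the slots of this cut are $i-1$, $i$ and $i+1$. From left to right, its slots and links are consumed by $C_i$, $L_i$, $T_i$, $R_i$ and $T_{i+1}$. Hence this cut is $X^+$, and the following layers are the stated ones.

For the third point, let the slots of the source be $0$ and $1$, and those of the target be $N$ and $N+1$. The nodes $O_i$ and $C_i$ occur exactly for $1\leq i\leq N$. Slots $1,\dots,N$ all pass from $x$ to $y$, so these indices are complete. Slot $0$ starts as $y$ and slot $N+1$ ends as $x$, so there is no other node. The standard decomposition is the required one.
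\end{proof}

\section{Proof of the universality theorem}\label{sec:proof}

We keep the notations of Section \ref{sec:constr}. We prove that $\Sigma$ terminates in Section \ref{ss:term}, and that it is confluent in Section \ref{ss:confl}. Both statements concern all $2$-cells, whatever their source. In Section \ref{ss:nf} we compute the endomorphisms of $X$ and conclude.

\subsection{Termination}\label{ss:term}

\begin{prop}\label{prop:term}
The polygraph $\Sigma$ terminates.
\end{prop}
\begin{proof}
Give weight $2$ to each node $L$, weight $3$ to each machine node and weight $0$ to the others. The merge rule replaces weight $4$ by $3$, the return rule $3$ by $2$, and the unit rule $2$ by $0$. The other rules preserve the weight. So an infinite sequence of steps would eventually use only instruction and clearing rules. These keep each machine node and only change its state. Infinitely many of the steps would thus take place at one node $Q$.

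Assign a configuration to $Q$: its state, and for each register the length of the maximal chain of nodes $S$ attached to the corresponding wire $d$. By Lemma \ref{lem:ribbon}, steps at other machine nodes do not change this configuration. An instruction step at $Q$ changes it by one move of the machine. Since the machine is mortal, there are finitely many such steps. Each clearing step decreases a register, so there are finitely many of those too.
\end{proof}

\subsection{Confluence}\label{ss:confl}

\begin{lem}\label{lem:disjoint}
Let $E$ and $E'$ be two steps with the same source. If their redexes are disjoint, they form a Peiffer branching. Otherwise they are obtained, by adding a common context, from two steps whose source is a $2$-cell between cuts.
\end{lem}
\begin{proof}
When $\lambda$ occurs in a generator, it occurs exactly once in its source and once in its target, as the first letter of both. The same holds for $\rho$ as the last letter. So no layer acts across the left side of a $\lambda$ or the right side of a $\rho$. The common source is therefore a monoidal product $F_1\cdots F_s$, where in all the words occurring in a given $F_i$ the letter $\lambda$ can only come first and $\rho$ can only come last.

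A redex is connected, so it lies in one factor. Redexes in different factors give a Peiffer branching. Suppose that both lie in the same factor $F$. The source $l$ of the rule of $E$ goes between cuts, which begin with $\lambda$ and end with $\rho$. Hence $F=g\star l\star h$ with no wire beside $l$, and $F$ is a $2$-cell between cuts.

No wire goes from a node of $g$ to a node of $h$. So if the redex of $E'$ is disjoint from that of $E$, it lies entirely in $g$ or entirely in $h$. Being convex, it is consecutive in some decomposition of that $2$-cell, and the branching is a Peiffer branching.
\end{proof}

\begin{lem}\label{lem:machine}
Let $E$ and $E'$ be steps with the same source whose redexes meet. If $E$ uses a machine rule, then their targets have a common reduct.
\end{lem}
\begin{proof}
Let $Q$ be the machine node in the redex of $E$. We first show that the redex of $E'$ contains $Q$. Let $\nu\neq Q$ be a common node. It is labelled $S$, $T$, $B$ or $C$.

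If $\nu$ is an $S$, then $E'$ uses a machine rule, since the sources of the ordinary rules contain no $S$. Both machine nodes are adjacent to $\nu$, so they coincide by Lemma \ref{lem:ribbon}.

Otherwise, consider the output $a$ of $\nu$ if it is a $T$, its input $a'$ if it is a $B$, and its input $r$ if it is a $C$. In the source of a machine rule, the other end of this wire is the machine node. In the source of an ordinary rule, it is a node $L$. So $E'$ uses a machine rule at $Q$.

Suppose that the state of $Q$ is not $\halt$. An increment has a single rule. The two rules of a test require different nodes at the other end of the same wire $d$, so they exclude each other. As the redex of a given rule is determined by $Q$, we get $E=E'$.

In the state $\halt$, the return rule excludes all clearing rules for the same reason. Two distinct clearing steps remove nodes $S$ from two different registers, and removing both gives a common reduct.
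\end{proof}

\begin{lem}\label{lem:ordinary}
Let $E$ and $E'$ be steps with the same source whose redexes meet. If both use ordinary rules, then their targets have a common reduct.
\end{lem}
\begin{proof}
By Lemma \ref{lem:disjoint}, we may assume that the source is a $2$-cell between cuts. A machine node consumes a whole cut, so no wire passes beside it. The union of the two redexes is connected and contains no machine node. It therefore lies in a single factor without machine nodes, and we may assume that there is no machine node at all.

By \eqref{eq:wires}, the redex of a merge step and that of a unit step are respectively of the form
\begin{align*}
\mathcal M_i&=\{T_i,L_i,R_i,C_i,\ O_{i+1},L_{i+1},R_{i+1},B_{i+1}\},\\
\mathcal U_i&=\{O_i,T_i,L_i,R_i,B_i,C_i\},\quad\text{with }n_i=0.
\end{align*}
If the two redexes are equal, then $E=E'$. Otherwise there are three cases. In each of them we find a factor of the standard decomposition that contains both redexes. By Lemma \ref{lem:redex}, both steps can be computed in this factor.

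\paragraph*{The redexes are $\mathcal M_i$ and $\mathcal M_{i+1}$.}
The index $i+1$ is complete, since $T_{i+1}\in\mathcal M_{i+1}$ and $B_{i+1}\in\mathcal M_i$. By Lemma \ref{lem:enclose}, the index $i$ is complete, since $T_i\in\mathcal M_i$ and $C_{i+1}\in\mathcal M_{i+1}$. So is $i+2$, since $O_{i+1}\in\mathcal M_i$ and $B_{i+2}\in\mathcal M_{i+1}$. The second point of the same lemma, applied twice, gives a factor
\[
\core\ell\star C\star O\star\core m\star C\star O\star\core n.
\]
By Lemma \ref{lem:product}, the result of the first step rewrites to $\core{\ell\cdot m}\star C\star O\star\core n$, and then to $\core{(\ell\cdot m)\cdot n}$. Likewise, the result of the second rewrites to $\core{\ell\cdot(m\cdot n)}$. These are equal because $M$ is associative.

\paragraph*{The redexes are $\mathcal U_i$ and $\mathcal M_i$.}
The index $i$ is complete. So is $i+1$, since $O_i\in\mathcal U_i$ and $B_{i+1}\in\mathcal M_i$. We get a factor $O\star\core0\star C\star O\star\core n$. The unit step gives $O\star\core n$. The result of the merge step rewrites to $O\star\core{0\cdot n}=O\star\core n$.

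\paragraph*{The redexes are $\mathcal M_i$ and $\mathcal U_{i+1}$.}
The index $i+1$ is complete. So is $i$, since $T_i\in\mathcal M_i$ and $C_{i+1}\in\mathcal U_{i+1}$. We get a factor $\core m\star C\star O\star\core0\star C$. The unit step gives $\core m\star C$. The result of the merge step rewrites to $\core{m\cdot0}\star C=\core m\star C$.
\end{proof}

\begin{prop}\label{prop:conv}
The polygraph $\Sigma$ is convergent.
\end{prop}
\begin{proof}
Lemmas \ref{lem:disjoint}, \ref{lem:machine} and \ref{lem:ordinary} cover all pairs of steps with the same source. We conclude by Proposition \ref{prop:term} and Newman's Lemma.
\end{proof}

\subsection{The endomorphisms of $X$}\label{ss:nf}

\begin{lem}\label{lem:nf}
The irreducible $2$-cells from $X$ to $X$ are $1_X$ and the blocks $[n]$ with $n\geq1$.
\end{lem}
\begin{proof}
Let $F:X\Rightarrow X$ contain a machine node, and write $F=g\star Q_\sigma\star h$. The word $X$ contains neither $a$ nor $a'$. By Lemma \ref{lem:ribbon}, we may assume that $g$ ends with $T^{(0)}\star(S^{(0)})^{n_0}$, and that $h$ begins with $(S^{(j)})^{n_j}\star B^{(j)}$ on every register $j\geq1$.

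If $\sigma\neq\halt$, an instruction rule applies. If $\sigma=\halt$ and $n_j>0$ for some $j<k$, a clearing rule applies. In the remaining case, $h$ begins with $B^{(1)}\star\dots\star B^{(k-1)}$, whose target begins with $\lambda(yr)^{k-1}$. Since $X$ contains no $r$, the third point of Lemma \ref{lem:ribbon} shows that $h$ continues with $C^{k-2}$, and the return rule applies. Thus $F$ is reducible.

If $F$ has no machine node, then $F=[n_1]\star\dots\star[n_N]$ by Lemma \ref{lem:enclose}. For $N\geq2$, the merge rule applies by \eqref{eq:mu}. A single block $[n]$ has only one node $L$, so only the unit rule can apply, and it does so exactly when $n=0$.
\end{proof}

\begin{thm}[Universality]\label{thm:main}
Let $M$ be a monoid. The following are equivalent:
\begin{enumerate}
\item $M$ is computable;
\item there exist a finite convergent $3$-polygraph $\Sigma$ and an object $X$ of $\bar\Sigma$ such that $M\cong\End_{\bar\Sigma}(X)$.
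\end{enumerate}
\end{thm}
\begin{proof}
Let $M$ be infinite and computable, and let $\Sigma$ be the polygraph of Section \ref{sec:constr}. By Lemma \ref{lem:product} we have $[m]\star[n]\to^*[m\cdot n]$, and $[0]$ rewrites to $1_X$. So $n\mapsto[n]$ defines a morphism of monoids $M\to\End_{\bar\Sigma}(X)$. It is bijective by Proposition \ref{prop:conv} and Lemma \ref{lem:nf}.

If $M$ is finite, take a single letter $X$, a generator $G_m:X\Rightarrow X$ for each $m$ other than the unit, and the rules $G_m\star G_n\Rrightarrow G_{m\cdot n}$. The right-hand side is read as $1_X$ when $m\cdot n$ is the unit. A $2$-cell is then a tuple of words, which are rewritten independently by the multiplication table of $M$. This polygraph is convergent, and $\End_{\bar\Sigma}(X)\cong M$.

Conversely, let $\Sigma$ be finite and convergent. There are finitely many decompositions with a given source and a given number of layers, and exchanges preserve both. So all the decompositions of a $2$-cell can be listed. This decides the equality of $2$-cells, and finds a rewriting step whenever there is one. Hence the irreducible $2$-cells $X\Rightarrow X$ can be enumerated without repetition, and the normal form of a composite can be computed. Thus $\End_{\bar\Sigma}(X)$ is computable.
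\end{proof}

\begin{remq}
The construction makes sense for any computable binary operation on $\N$ with unit $0$, and always gives a terminating polygraph. This polygraph is confluent if and only if the operation is associative: the cores are irreducible, so the first case of Lemma \ref{lem:ordinary} gives the converse. Associativity of such an operation is undecidable, while confluence is decidable for finite terminating string and term rewriting systems. So no effective construction with these two properties exists for strings or for terms.
\end{remq}

\section{Application to the decidability of confluence and coherence}\label{sec:undec}

In Section \ref{sec:proof}, the part of a diagram enclosed by two rules contained natural numbers. We now let it contain a derivation in a string rewriting system. Section \ref{ss:uconfl} treats confluence and Section \ref{ss:ucoh} treats coherence.

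\subsection{Undecidability of confluence}\label{ss:uconfl}

By a theorem of Post \cite{Po47}, there is a finite string rewriting system $\mathcal R$ on an alphabet $\mathcal A$, whose rules have non-empty sides, such that it is undecidable whether a non-empty word $u$ rewrites to a word $v$. We add to $\mathcal R$ a rule $e\to e$ for each letter $e$. Thus if $u$ rewrites to $v$, it does so by derivations of every sufficiently large length.

\begin{defn}
Let $u,v$ be non-empty words on $\mathcal A$. The positive $3$-polygraph $\Gamma_{u,v}$ has alphabet $\mathcal A\sqcup\{a,b,x,y\}$. Its generators are the rules of $\mathcal R$, together with
\[
T:x\Rightarrow aub,\qquad L:a\Rightarrow a,\qquad R:b\Rightarrow b,\qquad B:avb\Rightarrow y.
\]
Its two rules are
\[
\alpha:T\star(LuR)\Rrightarrow T,\qquad\qquad\beta:(LvR)\star B\Rrightarrow B.
\]
The polygraph $\Gamma'_{u,v}$ is obtained by adding a generator $B':avb\Rightarrow y$ and replacing the target of $\beta$ by $B'$.
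\end{defn}

The rules decrease the number of nodes, so both polygraphs terminate.

Consider a node $T$ in a $2$-cell, and follow the factor $aub$ that it produces. Nodes $L$ and $R$ may act on its two ends, and generators from $\mathcal R$ on its interior. So it remains of the form $awb$, where $u$ rewrites to $w$. The only other generators that can consume one of its wires are $B$ and $B'$. They then consume exactly this factor, and $w=v$. When this happens we say that the node $T$ is \emph{closed}, and we call the number of generators from $\mathcal R$ that acted on the factor its \emph{area}.

\begin{lem}\label{lem:gamma}
In $\Gamma_{u,v}$ or $\Gamma'_{u,v}$, consider two distinct steps with the same source. Either they form a Peiffer branching, or they are a step $\alpha$ at a closed node $T$ and a step $\beta$ at the node $B$ that closes it.
\end{lem}
\begin{proof}
Let $P$ and $P'$ be the redexes. If they meet and the rules are the same, then $P=P'$ and the steps are equal. If they meet and the rules differ, they share a node $L$ or $R$ joining the node $T$ to the node $B$. This is the second alternative.

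Suppose that they are disjoint. A redex of $\alpha$ has one entering wire, and a redex of $\beta$ has one leaving wire. In both cases, every entering wire is joined to every leaving wire by a directed path. If there were a path from $P$ to $P'$ and a path from $P'$ to $P$, we would get a path from $P'$ to itself through $P$, contradicting the convexity of $P'$. So assume that there is no path from $P'$ to $P$. List the initial set generated by $P$, with $P$ last, and then the other nodes, with $P'$ consecutive. By Lemma \ref{lem:redex}, the steps form a Peiffer branching.
\end{proof}

\begin{thm}\label{thm:confl}
There is no algorithm deciding whether a finite $3$-polygraph is confluent, even if it has only two rules and both decrease the number of generators in a diagram.
\end{thm}
\begin{proof}
If $u$ does not rewrite to $v$, no node $T$ is closed, and $\Gamma'_{u,v}$ is confluent by Lemma \ref{lem:gamma}. Otherwise, a derivation from $u$ to $v$ is a $2$-cell $f:u\Rightarrow v$. Then $T\star(LfR)\star B$ has the two distinct normal forms $T\star(afb)\star B$ and $T\star(afb)\star B'$.
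\end{proof}

\subsection{Undecidability of finite coherence}\label{ss:ucoh}

\begin{thm}\label{thm:coh}
There is a computable family of finite convergent $3$-polygraphs with two rules, each of which either is coherent or has no finite coherent extension, and for which no algorithm decides between these two cases.
\end{thm}
\begin{proof}
We take the family $\Gamma_{u,v}$. In the second alternative of Lemma \ref{lem:gamma}, the nodes $T$ and $B$ are joined by a chain of nodes $L$ and by a chain of nodes $R$. Each of the two steps shortens both chains by one, so they have the same target. Hence $\Gamma_{u,v}$ is always convergent. If $u$ does not rewrite to $v$, it is coherent by Lemma \ref{lem:gamma} and Theorem \ref{thm:squier}.

Suppose that $u$ rewrites to $v$. Erasing all the nodes $L$ and $R$ of a $2$-cell gives a $2$-cell that is invariant under rewriting. So the nodes $T$ are canonically identified along any zigzag, and their closedness and their area do not change. For a zigzag $Z$ and $n\in\N$, let $\chi_n(Z)$ be the number of steps $\alpha$ performed at closed nodes of area $n$, inverse steps being counted negatively. This number depends only on the $3$-cell defined by $Z$.

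Let $Z$ and $Z'$ be parallel $3$-cells with source $F$, and consider a node $T$ of $F$ that is not closed. The chain of nodes $L$ attached to it is changed only by steps $\alpha$ at this node. Its length therefore shows that $Z$ and $Z'$ perform the same signed number of such steps. On the other hand, a closed node of $F$ remains closed, with the same area, in any context. Thus if $F$ has no closed node of area $n$, then $\chi_n$ takes the same value on $Z$ and $Z'$ in every context.

Given a finite set of $4$-cells, it follows that $\chi_n$ is invariant under the congruence they generate, for all sufficiently large $n$. Choose such an $n$ for which there is a derivation $f:u\Rightarrow v$ of length $n$. The steps $\alpha$ and $\beta$ from $T\star(LfR)\star B$ to $T\star(afb)\star B$ are parallel, and $\chi_n$ takes the values $1$ and $0$ on them. So the given set is not a coherent extension.
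\end{proof}

\end{document}
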